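\documentclass[11pt]{article}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Analyzing Boltzmann Samplers for Bose--Einstein Condensates\\
with the Mean Absolute Deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bernstein, Fahrbach, and Randall showed that a uniformly random Bose--Einstein
condensate of size $n$ can be generated in expected time $O(n^{1.625})$ and
linear space. The hard step is to estimate the probability that a Boltzmann
sampler hits size $n$ exactly, for which they invoke a local limit theorem
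based on Dirichlet series. We give a short, self-contained proof that uses no
limit theorem and no complex or Fourier analysis. Summing Euler's recurrence
for partitions relates this probability to the mean absolute deviation of the
size, which we estimate from its second and fourth moments. The same proof
covers weighted partitions whose weights are a polynomial of degree $r$, and it
improves their running time for these classes by a factor of $n^r$.
\end{abstract}

\section{Introduction}
In a sufficiently cold gas of bosons, a macroscopic fraction of the particles
occupies the ground state and forms a \emph{Bose--Einstein condensate} (BEC).
The microcanonical ensemble models such a gas by making all configurations
with a given energy and number of particles equally likely. Simulating it is
therefore a problem of uniform sampling at a fixed size.

\emph{Boltzmann samplers}~\cite{DFLS04,FFP07} approach such problems by letting
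the size vary. An object $\gamma$ is drawn with probability proportional to
$\lambda^{|\gamma|}$, and the draw is repeated until $|\gamma|=n$. For
partitions, one round is easy because the multiplicities of the summands are
independent, a fact exploited by Fristedt~\cite{Fri93} and by Arratia and
Tavar\'e~\cite{AT94}; see~\cite{BNV26,Pey26} for recent ways to carry out a
round. Fast specialized samplers are known for integer partitions~\cite{AD16}
and plane partitions~\cite{BFP10}. The recursive method of Nijenhuis and
Wilf~\cite{NW78} avoids rejection, but it works from a table of exact counts,
which for BECs occupies on the order of $n^{7/4}$ bits.

The difficulty with Boltzmann sampling is to bound the number of rounds.
Bernstein, Fahrbach, and Randall~\cite{BFR18} did so for BECs by verifying the
hypotheses of a local limit theorem of Granovsky and Stark~\cite{GS12}, using
the analytic continuation and growth of the Riemann zeta function and an
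estimate for trigonometric sums. DeSalvo and Menz~\cite{DM16} gave a local
limit theorem that avoids Dirichlet series and rests on estimates for
characteristic functions of perturbed log-concave variables. Both routes
establish Gaussian asymptotics, whereas the algorithm needs only the order of
magnitude of a single probability. We obtain that order of magnitude directly
from an identity.

\subsection{Bose--Einstein Condensates}
Suppose that summands of size $k \ge 1$ come in $b_k$ types. A \emph{weighted
partition} is a finite multiset of summands, and its size is the sum of their
sizes. In a three-dimensional harmonic trap, the states of a boson with energy
$k$ are the triples of nonnegative integers with sum $k$. Accordingly, and as
in~\cite{BFR18}, a BEC of size $n$ is a weighted partition of size $n$ with
$b_k=\binom{k+2}{2}$. More generally, $(b_k)_{k=1}^\infty$ is called a
\emph{positive integer sequence of degree $r$} if its terms are positive
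integers given by a real polynomial in $k$ of degree $r \ge 0$.

\subsection{Results}
We work in the model of~\cite{BFR18}. A real number occupies one unit of space,
and arithmetic operations, comparisons, and uniform draws from $(0,1)$ take
unit time. That model also provides oracles for evaluating generating functions
and for finding roots. We do not use the first, and Remark~\ref{rem:oracle}
removes the second. Our goal is a new proof of the main theorem
of~\cite{BFR18}.

\begin{theorem}\label{thm:bec}
A uniformly random Bose--Einstein condensate of size $n$ can be generated in
expected time $O(n^{1.625})$, with $O(n)$ space in the worst case.
\end{theorem}

We deduce it from the following statement. The corresponding time bound
in~\cite[Theorem~1.2]{BFR18} is $O(n^{r+1+(r+3)/(2r+4)})$, so that theorem
follows as well.

\begin{theorem}\label{thm:general}
Fix a positive integer sequence of degree $r$. A uniformly random weighted
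partition of size $n$ can be generated in expected time
$O(n^{1+(r+3)/(2r+4)})$, with $O(n)$ space in the worst case.
\end{theorem}

\subsection{Techniques}
If $U$ is a Poisson variable with integer mean $n$, a telescoping sum gives
$\E|U-n|=2n\,\P(U=n)$. Formulas of this kind go back to de Moivre and are
surveyed by Diaconis and Zabell~\cite{DZ91}. We prove an analogue for the size
of a Boltzmann partition (Lemma~\ref{lem:identity}) and use it to pass from the
mean absolute deviation to the point probability. The deviation is easy to
estimate by the standard fourth moment method~\cite{Ber97}, since it is
insensitive to the periodicity issues that a local limit theorem must rule out.

The identity comes from Euler's recurrence, which in probabilistic terms is the
size-bias relation for compound Poisson laws used in Stein's
method~\cite{AGK19}. The closest elementary work is that of
Erd\H{o}s~\cite{Erd42}, who derived the asymptotics of the ordinary partition
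function from this recurrence, up to the value of a constant factor. Cohen
Antonir and Shapira~\cite{CS26} recently adapted his inductive method to
estimate other partition functions. Our argument needs no induction and no
estimate for the number of partitions. The contribution here is
Lemma~\ref{lem:identity} and its use for rejection rates. The sampler is
assembled from classical parts, namely the negative binomial model
of~\cite{AT94} and P\'olya's urn.

\section{Preliminaries}
Fix a positive integer sequence of degree $r$ and a target size $n \ge 1$.
Summands larger than $n$ cannot occur in the output, so from now on we set
$b_k=0$ for $k>n$. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. All implied
constants depend only on the polynomial. In particular, $b_k\asymp k^r$ for
$1\le k\le n$.

\subsection{Boltzmann Sampling}\label{sec:boltzmann}
Let $c_m$ be the number of weighted partitions of size $m$, so that
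\[
  C(z)=\sum_{m\ge0}c_mz^m=\prod_{k=1}^n(1-z^k)^{-b_k}.
\]
Given $\lambda\in(0,1)$, include the summand of size $k$ and type $t$ with
multiplicity $Y_{k,t}$, where these variables are independent and
$\P(Y_{k,t}=y)=(1-\lambda^k)\lambda^{ky}$ for $y\ge0$. Each weighted partition
$\gamma$ then has probability $\lambda^{|\gamma|}/C(\lambda)$. The size
$U=\sum_{k,t}kY_{k,t}$ has distribution
\[
  p_m=\P(U=m)=\frac{c_m\lambda^m}{C(\lambda)},
\]
and conditioned on $U=n$ the partition is uniform. Note that $p_n>0$ because
$b_1\ge1$. We choose $\lambda$ so that
\begin{equation}\label{eqn:tuning}
  \E[U]=\sum_{k=1}^n\frac{kb_k\lambda^k}{1-\lambda^k}=n.
\end{equation}
There is exactly one solution, as the sum increases continuously from $0$ to
$\infty$ on $(0,1)$. Throughout, we write
\[
  L=\frac1{1-\lambda}.
\]

\subsection{Euler's Recurrence}
Let $s_\ell=\sum_{k\mid\ell}kb_k$. Logarithmic differentiation gives
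\[
  \frac{zC'(z)}{C(z)}=\sum_{k=1}^n\frac{kb_kz^k}{1-z^k}
  =\sum_{\ell\ge1}s_\ell z^\ell.
\]
Setting $z=\lambda$ yields the first equation below. Multiplying by $C(z)$ and
comparing coefficients yields the second, which is Euler's recurrence:
\begin{equation}\label{eqn:euler}
  n=\sum_{\ell\ge1}s_\ell\lambda^\ell,
  \qquad\qquad
  mc_m=\sum_{\ell=1}^m s_\ell\,c_{m-\ell}\quad(m\ge0).
\end{equation}

\section{Sampling Bose--Einstein Condensates}
The number $N_k=\sum_tY_{k,t}$ of summands of size $k$ has the negative
binomial distribution
\begin{equation}\label{eqn:nb}
  q_k(a)=\P(N_k=a)=\binom{a+b_k-1}{a}\lambda^{ka}(1-\lambda^k)^{b_k}.
\end{equation}
These counts determine $U$, so the algorithm draws only the counts in each
round and assigns types once, at the end.

\begin{algorithm}[H]
  \caption{Exact-size sampler for weighted partitions.}
  \label{alg:main}
  \begin{algorithmic}[1]
    \Procedure{RandomPartition}{$n$}
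      \State $\lambda\gets$ the solution of \eqref{eqn:tuning}
      \Repeat
        \State draw $N_k$ from $q_k$, independently for $k=1,\dots,n$
      \Until{$\sum_k kN_k=n$}
      \For{$k=1$ \textbf{to} $n$}
        \State $\gamma_k\gets$ a uniform multiset of $N_k$ types from
               $\{1,\dots,b_k\}$
      \EndFor
      \State \textbf{return} $(\gamma_1,\dots,\gamma_n)$
    \EndProcedure
  \end{algorithmic}
\end{algorithm}

Each round succeeds with probability $p_n$. We first estimate $\E|U-n|$, then
convert this into an estimate for $p_n$, and finally account for time and
space.

\subsection{Tuning the Boltzmann Sampler}

\begin{lemma}\label{lem:moments}
For all large $n$, we have $L\asymp n^{1/(r+2)}$ and $\E|U-n|\asymp\sqrt{nL}$.
\end{lemma}

\begin{proof}
Let $X=U-n$, and for $i\in\{1,2,4\}$ let
\[
  T_i=\sum_{k=1}^n b_k\lambda^k w_k^i,
  \qquad\text{where } w_k=\frac{k}{1-\lambda^k}.
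\]
With $x=\lambda^k$, the geometric variable $Y_{k,t}$ has variance $x/(1-x)^2$
and fourth central moment $x(1+7x+x^2)/(1-x)^4\le 9x/(1-x)^4$. By
\eqref{eqn:tuning} and independence,
\[
  n=T_1,\qquad \E[X^2]=T_2,\qquad \E[X^4]\le 9T_4+3T_2^2.
\]

We claim that $T_i\asymp L^{r+1+i}$. The sum
$1+\lambda+\dots+\lambda^{k-1}=L(1-\lambda^k)$ lies between $k\lambda^k$ and
$k$, which gives $L\le w_k\le k+L$. Thus $b_kw_k^i=O(k^{r+i}+L^{r+i})$, and the
upper bound follows from
\[
  \sum_{k\ge1}k^a\lambda^k\le a!\sum_{k\ge0}\binom{k+a}{a}\lambda^k=a!\,L^{a+1}
\]
with $a=r+i$ and $a=0$. In particular $n=O(L^{r+2})$, so $L\ge2$ for large $n$.
For the lower bound, keep only the terms with $k\le L/2$. They are all present,
since the first term of \eqref{eqn:tuning} shows that $n\ge L-1\ge L/2$. Each
has $\lambda^k\ge1-k/L\ge1/2$, so
$T_i\ge\frac12L^i\sum_{k\le L/2}b_k\asymp L^{r+1+i}$.

The claim gives $n\asymp L^{r+2}$, $T_2\asymp nL$, and $\E[X^4]=O(T_2^2)$. By
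H\"older's inequality, $\E[X^2]\le(\E|X|)^{2/3}\,\E[X^4]^{1/3}$, so
$\sqrt{T_2}=O(\E|X|)$. By the Cauchy--Schwarz inequality,
$\E|X|\le\sqrt{T_2}$.
\end{proof}

\subsection{Rejection Rate of Algorithm~\ref{alg:main}}
Fix one summand of size $1$. Let $J$ be its multiplicity in a Boltzmann
partition, and let $M$ be its multiplicity in an independent uniform partition
of size $n$. Then
\[
  \P(J\ge i)=\lambda^i\quad(i\ge0),
  \qquad\qquad
  \P(M\ge i)=\frac{c_{n-i}}{c_n}\quad(0\le i\le n).
\]
The second formula holds because deleting $i$ copies of the summand is a
bijection from the partitions of size $n$ that have at least $i$ copies onto
the partitions of size $n-i$. For integers $j\ge0$, define
\[
  S(j)=\sum_{\ell=1}^j s_\ell=\sum_{k\ge1}kb_k\lfloor j/k\rfloor.
\]
Since $\E[S(J)]=\sum_\ell s_\ell\,\P(J\ge\ell)$, and likewise for $M$, the two
equations in \eqref{eqn:euler}, with $m=n$, say that
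\begin{equation}\label{eqn:means}
  \E[S(J)]=\E[S(M)]=n.
\end{equation}
The next identity takes the place of the local limit theorem.

\begin{lemma}\label{lem:identity}
We have
\[
  \E|U-n|=2Lp_n\,\E\bigl[S(M+J)-S(J)\bigr].
\]
\end{lemma}

\begin{proof}
Because $U$ has mean $n$, we have $\frac12\E|U-n|=\sum_{m<n}(n-m)p_m$. Euler's
recurrence can be written as
$mp_m=\sum_{\ell=1}^m s_\ell\lambda^\ell p_{m-\ell}$. Hence \eqref{eqn:euler}
gives
\[
  \sum_{m<n}np_m=\sum_{\substack{m,\ell\\ m<n}}s_\ell\lambda^\ell p_m
  \qquad\text{and}\qquad
  \sum_{m<n}mp_m=\sum_{\substack{m,\ell\\ m+\ell<n}}s_\ell\lambda^\ell p_m,
\]
where $m\ge0$ and $\ell\ge1$. Subtracting leaves the pairs with
$m<n\le m+\ell$. Write these as $m=n-i$ and $\ell=i+j$, with $1\le i\le n$ and
$j\ge0$. Then
\[
  \lambda^\ell p_m=p_n\,\frac{c_{n-i}}{c_n}\,\lambda^j
  =Lp_n\,\P(M\ge i)\,\P(J=j),
\]
and therefore
\[
  \tfrac12\E|U-n|
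  =Lp_n\sum_{i=1}^n\sum_{j\ge0}s_{i+j}\,\P(M\ge i,\ J=j)
  =Lp_n\,\E\Bigl[\,\sum_{i=1}^M s_{i+J}\Bigr].
\]
The last sum is $S(M+J)-S(J)$.
\end{proof}

\begin{lemma}\label{lem:rate}
We have $p_n\asymp n^{-(r+3)/(2r+4)}$.
\end{lemma}

\begin{proof}
For $1\le k\le j$ we have $j/2\le k\lfloor j/k\rfloor\le j$, so
$S(j)\asymp j\min(j,n)^{r+1}$. Hence there is a constant $D$, independent of
$n$, such that $S(2j)\le D\,S(j)$ for all $j\ge0$. Also, $S$ is nondecreasing
and superadditive because the floor function is. It follows that
\[
  S(M)\le S(M+J)-S(J)\le S\bigl(2\max(M,J)\bigr)\le D\bigl(S(M)+S(J)\bigr).
\]
By \eqref{eqn:means}, the expectation on the right side of
Lemma~\ref{lem:identity} lies between $n$ and $2Dn$. For large $n$,
Lemma~\ref{lem:moments} now gives
\[
  p_n\asymp\frac{\E|U-n|}{nL}\asymp\frac1{\sqrt{nL}}\asymp n^{-\frac{r+3}{2r+4}}.
\]
The finitely many remaining $n$ affect only the constants, since $p_n>0$.
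\end{proof}

\subsection{Proving the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In the model of Section~\ref{sec:boltzmann}, the counts $N_k$ are independent,
and all partitions with the same counts are equally likely. Thus
Algorithm~\ref{alg:main} returns a Boltzmann partition conditioned on $U=n$,
which is uniform. It remains to implement the two kinds of draws.

For the counts, precompute every $\lambda^k$ and $q_k(0)=(1-\lambda^k)^{b_k}$
by repeated squaring, in $O(n\log n)$ time. To draw $N_k$, add up
$q_k(0),q_k(1),\dots$ until the sum exceeds a uniform number from $(0,1)$. This
takes $O(1+N_k)$ time, because \eqref{eqn:nb} gives
$q_k(a+1)=q_k(a)\lambda^k(a+b_k)/(a+1)$. Abandon a round as soon as the
accumulated size exceeds $n$, even in the middle of a draw, since it would be
rejected anyway. Every round then takes $O(n)$ time, and the expected number of
rounds is $1/p_n$.

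For the types, we use P\'olya's urn to draw a multiset $\{t_1,\dots,t_a\}$ from
$\{1,\dots,b\}$. At step $i$, choose $u$ uniformly from $\{1,\dots,b+i-1\}$,
and set $t_i=u$ if $u\le b$ and $t_i=t_{u-b}$ otherwise. A sequence in which
each type $t$ appears $y_t$ times has probability
$\bigl(\prod_ty_t!\bigr)/\bigl(b(b+1)\cdots(b+a-1)\bigr)$, and there are
$a!/\prod_ty_t!$ such sequences, so all multisets are equally likely. There are
$\sum_kN_k\le n$ steps in all, and each $u$ is obtained from a uniform real
number by binary search in $O(\log n)$ time.

The expected running time is therefore $O(n\log n+n/p_n)$, which is
$O(n^{1+(r+3)/(2r+4)})$ by Lemma~\ref{lem:rate}. The algorithm stores a
constant number of arrays, each of length at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bec}]
Apply Theorem~\ref{thm:general} with $b_k=\binom{k+2}{2}$ and $r=2$. The
exponent is $1+5/8=1.625$. To list the energy states explicitly, identify type
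$t$ of size $k$ with the $t$-th triple of sum $k$ in lexicographic order. This
triple is found in $O(k)$ time by subtracting the block lengths $k+1,k,\dots$
from $t$, so the whole conversion takes $O(n)$ time.
\end{proof}

\begin{remark}\label{rem:oracle}
The root-finding oracle is not needed. The output is exactly uniform for any
parameter $x\in(0,1)$ in place of $\lambda$. If
$(1-\frac1{2n})\lambda\le x\le\lambda$, then, since $C$ is increasing, a round
succeeds with probability
\[
  \frac{c_nx^n}{C(x)}\ge\Bigl(\frac x\lambda\Bigr)^n p_n\ge\frac{p_n}2.
\]
As $\lambda\ge1/2$ for large $n$, bisection in \eqref{eqn:tuning} finds such an
$x$ in $O(\log n)$ steps of cost $O(n)$ each.
\end{remark}

\section{Conclusion}
Both sampling theorems of~\cite{BFR18} follow from one summation of Euler's
recurrence and a moment estimate. Our $\lambda$ and $U$ are the $\lambda_n$ and
$U_n$ of that paper, so Lemma~\ref{lem:rate} also gives the exact order of the
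rejection rate for the original samplers. Remark~\ref{rem:oracle} supplies a
sufficient accuracy for $\lambda_n$, a question raised at the end
of~\cite{BFR18}.

The argument does not identify the constant in the asymptotic formula
$p_n\sim(2\pi\Var(U))^{-1/2}$, which neither theorem requires. It would be
interesting to find a similar identity for partitions into distinct summands,
or for classes with no summand of size~$1$, where the variable $M$ is not
available.

\end{document}
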